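\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Net}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\operatorname{pen}}

\title{Optimal rates in a deformation model for multivariate distributions: registration and goodness of fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $J$ samples of size $n$ in dimension $d\ge3$ whose laws are deformations of one unknown template, on which no smoothness is assumed. For general non parametric classes of deformations we build an estimator and a goodness of fit test, and we measure their accuracy in Wasserstein variation. For deformations of smoothness $s>1$, the minimax registration error is of order
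$n^{-s/(2s+d-2)}+(n^2J)^{-s/(d(s+1))}$
for all $J\ge2$, up to a logarithm when $d=4$. The same exponents are optimal for testing the model. For volume preserving classes with regular metric entropy $H$, $d\ge5$ and moderate $J$, the minimax error solves $n^2J\eps^d=H(\eps)$.
\end{abstract}

\section{Introduction}

Before data from several sources can be pooled or compared, the distortion particular to each source has to be removed. This registration step is familiar in functional data analysis \cite{RS}. It also arises when the objects to be registered are probability distributions, seen only through unpaired samples, as in the normalization of gene expression data \cite{Bol} or the matching of point clouds \cite{DGL}.

A natural model for such data is
$$X_{i,j}=(\varphi_j^\star)^{-1}(Z_{i,j}),\qquad 1\le i\le n,\quad 1\le j\le J,$$
where the $Z_{i,j}$ are i.i.d.\ with unknown law $\mu$ and the deformations $\varphi^\star_j$ belong to a given class $\G$. One wants to align the $J$ laws and to test the model. For parametric classes on the line this is done in \cite{FM,ACLL}, and the analogous test for shifted curves is studied in \cite{Col}. Del Barrio, Lescornel and Loubes \cite{DLL} proposed to treat general classes by minimizing the Wasserstein variation of the warped samples. Their limit law under the model, in \cite{DLL} as well as in \cite{DGLL}, requires $d=1$ and a parametric class. For $d\ge3$ the triangle inequality shows that their criterion aligns the laws, and detects departures from the model, with accuracy $n^{-1/d}$. We know of no better guarantee for this problem.

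Later work addresses neighbouring questions. Null limit laws for the transportation cost of one uniform sample, without deformations, are obtained in \cite{FeM,Fe}. Alignment is studied as an optimization problem in \cite{PSW}. A $\sqrt n$ rate is proved in \cite{DGL} for a diffeomorphic matching objective with fixed entropic regularization. Minimax rates are known when the deformation is the gradient of a convex function \cite{HR,DNP}, a constraint that excludes all nontrivial volume preserving maps.

In this work we determine how accurately the model can be fitted and tested. For $C^s$ deformations and densities that are only bounded above and below, the answer is
\begin{equation}\label{rate}
\eps^*_{n,J}=n^{-\frac{s}{2s+d-2}}+(n^2J)^{-\frac{s}{d(s+1)}} .
\end{equation}
This is polynomially smaller than $n^{-1/d}$ for every $s>1$. The first term is the rate of \cite{HR}. The second is, to our knowledge, new. It dominates when $d\ge5$ and $J$ is not too large, and it shows that many samples can be aligned jointly with more accuracy than two. It is an instance of the equation $n^2J\eps^d=H(\eps)$, which plays for registration the role that $n\eps^2=H(\eps)$ plays in density estimation \cite{YB}.

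Several ideas are borrowed. Smoothing by the heat flow and linearizing $W_2$ follows \cite{AST}. Estimation by a min-max comparison over a net is in the spirit of \cite{Bir}. Quadratic statistics and random sign priors are classical \cite{IS}. Lower bounds by moment matching go back to \cite{LNS}, and matching moments averaged over rotations comes from multi-reference alignment \cite{BNR}. A gain from joint alignment is known in Gaussian group synchronization \cite{PWBM}. The main new device is a criterion that evaluates a candidate alignment through templates pooled under all competing alignments.

Section~\ref{s:model} sets out the model. Section~\ref{s:gen} gives the estimator, with upper and lower bounds for general classes. Section~\ref{s:smooth} establishes the rate \eqref{rate}, and Section~\ref{s:test} treats goodness of fit. All proofs are in Section~\ref{s:app}.

\section{A deformation model for multivariate distributions}\label{s:model}

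Let $d\ge3$ and let $\X$ be the cube $[0,1]^d$ or the torus $\R^d/\mathbb Z^d$, with distance $|x-y|$ and Lebesgue measure $\lambda$. We identify a measure with its density, and write $\varphi_\#\nu$ for the image of $\nu$ under $\varphi$. We observe $J\ge2$ independent samples, the $j$-th consisting of $n$ i.i.d.\ points with law $\mu_j$.

Let $\G$ be a class of bijections of $\X$. Let $\Net=\Net_\eps$ be a smallest subset of $\G$ that is $\eps$-dense for the uniform distance, and put $H(\eps)=1+\log|\Net_\eps|$. Throughout the paper we assume, for some $A\ge2$, $L>1$, $B>0$ and $0<d_0<d$, that
\begin{gather}
1/A\le\mu_j\le A\quad\text{for all }j,\tag{A1}\\
\varphi\text{ and }\varphi^{-1}\text{ are $L$-Lipschitz for all }\varphi\in\G,\tag{A2}\\
H(\eps)\le B\eps^{-d_0}\quad\text{for }0<\eps\le1.\tag{A3}
\end{gather}
Assumption (A1) requires no continuity of the densities. Assumption (A2) prevents an artificial alignment by collapsing the mass. The class of all $L$-Lipschitz maps has entropy of order $\eps^{-d}$, so (A3) only asks that $\G$ be polynomially smaller.

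The deformation model is the hypothesis that
\begin{equation}\label{H}
\varphi^\star_{1\#}\mu_1=\dots=\varphi^\star_{J\#}\mu_J=\mu\quad\text{for some }\varphi^\star\in\G^J\text{ and some }\mu.\tag{$\mathcal H$}
\end{equation}
Following \cite{DLL}, the quality of an alignment $\psi\in\G^J$ is its Wasserstein variation
$$V_p(\psi)=\inf_\nu\Big(\frac1J\sum_{j=1}^JW_p^p(\psi_{j\#}\mu_j,\nu)\Big)^{1/p},\qquad p=1,2,$$
the mean distance from the warped laws to their barycenter \cite{AC}. This loss needs no identifiability condition on $\varphi^\star$.

The \emph{minimax registration error} $\mathcal R_{n,J}(\G)$ is the infimum of the $\rho$ for which some estimator $\hat\varphi$ with values in $\G^J$ satisfies $\p(V_2(\hat\varphi)>\rho)\le1/4$ whenever \eqref{H} holds. The \emph{minimax separation} $\mathcal S_{n,J}(\G)$ is the infimum of the $\rho$ for which some test of \eqref{H} against $\inf_{\G^J}V_2\ge\rho$ has both error probabilities uniformly at most $1/4$. We prove the upper bounds for $V_2$ and the lower bounds for $V_1\le V_2$, so all the rates hold for both variations.

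The letters $c,C,\eps_0,n_0$ denote positive constants. They may depend on $d$, on the constants in the assumptions and on the fixed parameters of each statement, but never on $n$, $J$ or $\eps$.

\section{General classes of deformations}\label{s:gen}

\subsection{Estimation of the deformations}

Split each sample into four blocks of size $m=\lfloor n/4\rfloor$, with empirical measures $\mu_j^{(1)},\dots,\mu_j^{(4)}$. The last two are kept for Section~\ref{s:test}. Fix a small resolution $\eps$ and put
$$H=H(\eps),\qquad h=H^{-1/d},\qquad b=m\eps^2/H .$$
By (A3), $h>\eps$ when $\eps$ is small. Let $P_t=e^{t\Delta}$ be the heat semigroup, with Neumann conditions on the cube, and define
$$K=\int_{\eps^2}^{h^2}P_t\,dt,\qquad K_0=\int_{h^2}^\infty P_t\,dt,\qquad G=K+K_0 .$$
The last two operators act on signed measures of mass zero. We write $\langle\sigma,\sigma'\rangle_K=\int K\sigma\,d\sigma'$, and similarly for $K_0$ and $G$. For $J$-tuples, inner products and squared Hilbert norms are averaged over $j$, and $\|\cdot\|_\infty$ is maximized over $j$. To \emph{center} a tuple is to subtract from each component the mean of the components.

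For $\varphi,\psi\in\Net^J$, let $\mu^\varphi=\frac1J\sum_l\varphi_{l\#}\mu_l$ be the template pooled under $\varphi$, and set
$$\delta_\psi=\text{centered }(\psi_{j\#}\mu_j)_{j},\qquad
a_{\varphi,\psi}=\text{centered }\big((\psi_j\circ\varphi_j^{-1})_\#\mu^\varphi\big)_{j}.$$
A superscript $(i)$ means that every $\mu_j$ is replaced by $\mu_j^{(i)}$.

Up to an error of order $\eps$, $V_2(\psi)$ is comparable to $\|\delta_\psi\|_G$. Each component of $\delta_\psi$ is seen through essentially $m$ points, whereas each component of $a_{\varphi,\psi}$ is seen through $mJ$ points. The two tuples coincide when $\varphi$ is a correct alignment. Since
$$\langle a,2\delta-a\rangle_K=\|\delta\|_K^2-\|\delta-a\|_K^2,$$
maximizing the left side over $\varphi$ nearly recovers $\|\delta_\psi\|_K^2$, without knowledge of which $\varphi$ is correct. A penalty is needed, because a wrong $\varphi$ can pile up points from many samples. With $g=Ka^{(1)}_{\varphi,\psi}$, define
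\begin{align*}
\pen(\varphi,\psi)&=\frac{\|g\|_2^2}{8b}+\frac{\eps^2\|g\|_\infty^2}{b^2},\\
\widehat U(\psi)&=\|\delta^{(1)}_\psi\|_{K_0}^2+\max_{\varphi\in\Net^J}\Big\{\big\langle a^{(1)}_{\varphi,\psi},\,2\delta^{(2)}_\psi-a^{(2)}_{\varphi,\psi}\big\rangle_K-\pen(\varphi,\psi)\Big\},
\end{align*}
and let $\hat\varphi$ minimize $\widehat U$ over $\Net^J$.

Put $\ell_\eps=\log(1/\eps)$ if $d=4$ and $\ell_\eps=1$ otherwise. Our condition on the sample sizes is
\begin{equation}\label{C}
m\ge\eps^{-2}H(\eps)^{1-2/d},\qquad m^2J\ge\ell_\eps\,\eps^{-d}H(\eps).\tag{C}
\end{equation}

\begin{theo}\label{t:up}
Let $\alpha\in(0,1)$. If $\eps\le\eps_0$ and \eqref{C} holds, then under \eqref{H}
$$\p\big(V_2(\hat\varphi)>C\eps\big)\le\alpha .$$
\end{theo}

The estimator searches a net exhaustively, and we make no claim of computational efficiency.

\subsection{The entropy equation}

The second part of \eqref{C} has a simple meaning. After a correct alignment, about $(nJ)^2\eps^d$ pairs of observations lie within distance $\eps$ of each other, and these pairs have to reveal $JH(\eps)$ unknown bits. The next result shows that this count is a real obstruction, whatever the structure of the class.

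Fix $\kappa\in(0,1)$. Let $\underline H(\eps)$ be the logarithm of the largest size of a family of $\lambda$-preserving elements of $\G$ in which any two distinct members satisfy
$$\lambda\{x:|\phi(x)-\phi'(x)|>\eps\}\ge\kappa .$$

\begin{theo}\label{t:low}
Suppose that $\eps\le\eps_0$, $\underline H(\eps)\ge C$ and $n^2J\le c\,\eps^{-d}\underline H(\eps)$. Then for every estimator $\hat\psi$ with values in $\G^J$ there are laws satisfying {\rm(A1)} and \eqref{H} for which $\p(V_1(\hat\psi)\ge c\eps)\ge1/2$.
\end{theo}

\begin{corollary}\label{c:ent}
Let $d\ge5$ and assume that $\underline H(\eps)\asymp H(\eps)\to\infty$ as $\eps\to0$. Let $\Lambda<(1-d_0/d)(1-4/d)$. Then, for $n\ge n_0$ and $2\le J\le n^\Lambda$,
$$\mathcal R_{n,J}(\G)\asymp\inf\{\eps>0:\ n^2J\eps^d\ge H(\eps)\}.$$
\end{corollary}

For example, the translations of the torus have $\underline H\asymp H\asymp\log(1/\eps)$, and the rate is $(\log n/(n^2J))^{1/d}$. Thus for $d\ge5$ and fixed $J$, even this parametric model cannot be registered uniformly at the rate $n^{-1/2}$.

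\section{Smooth deformations}\label{s:smooth}

Fix $s>1$ and $R>0$. Let $\G_s$ consist of the bijections $x\mapsto x+v(x)$ of $\X$ that satisfy (A2) and $\|v\|_{C^s}\le R$. Here $C^s$ is the H\"older space with $\lceil s\rceil-1$ derivatives, the last ones H\"older of order $s-\lceil s\rceil+1$. The classical bound $H(\eps)\le C\eps^{-d/s}$ \cite[Theorem 2.7.1]{VW} gives (A3).

\begin{theo}\label{t:holder}
For $n\ge n_0$ and all $J\ge2$,
$$c\,\eps^*_{n,J}\le\mathcal R_{n,J}(\G_s)\le C\,\eps^*_{n,J},$$
except that for $d=4$, $J$ is replaced by $J/\log n$ in the upper bound.
\end{theo}

The two terms of \eqref{rate} are equal at $J^*=n^{(d-4)(s-1)/(2s+d-2)}$. For $d\le4$ the number of samples does not affect the exponent. For $d\ge5$ the error decreases as a power of $J$ up to $J^*$, and then saturates.

For fixed $J$ and $d\ge5$ the rate is $n^{-2s/(d(s+1))}$, whose exponent increases from $1/d$ to $2/d$ with $s$. The template itself cannot be estimated faster than $n^{-1/d}$ \cite{NB}. So the laws can be aligned at a much finer resolution than the one at which they can be learned.

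\section{Testing the deformation model}\label{s:test}

To test \eqref{H}, we align the samples with the first two blocks and measure the remaining variation with the other two. The statistic is
$$T=\big\langle\delta^{(3)}_{\hat\varphi},\delta^{(4)}_{\hat\varphi}\big\rangle_G .$$

\begin{theo}\label{t:test}
Let $\alpha\in(0,1)$. There are constants $C_1,C_2$ such that, if $\eps\le\eps_0$ and \eqref{C} holds, the test with rejection region $\{T>C_1\eps^2\}$ has level at most $\alpha$ under \eqref{H}, and power at least $1-\alpha$ whenever $\inf_{\G^J}V_2\ge C_2\eps$.
\end{theo}

This is a finite sample guarantee for every class satisfying (A2) and (A3). It uses no limit law, although the threshold depends on the constants in the assumptions. For smooth deformations its exponents cannot be improved.

\begin{theo}\label{t:testlow}
Let $\Lambda,\eta>0$. For $n\ge n_0$ and $2\le J\le n^\Lambda$,
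$$n^{-\eta}\,\eps^*_{n,J}\le\mathcal S_{n,J}(\G_s)\le C\,\eps^*_{n,J},$$
with the same modification for $d=4$ as in Theorem~\ref{t:holder}.
\end{theo}

In terms of exponents, deciding whether an alignment exists is therefore as hard as finding one. We do not determine the subpolynomial factor in $\mathcal S_{n,J}$.

\section{Appendix}\label{s:app}

The upper bounds rest on a comparison of $W_2$ with the norm
$$\|\sigma\|_{-1}=\sup\Big\{\int u\,d\sigma:\ \|\nabla u\|_2\le1\Big\},$$
which we take from \cite{Lo,Pe}.

\begin{theo}\label{t:LP}
If $\nu,\nu'$ are probability densities on $\X$ with values in $[1/A',A']$, then $W_2(\nu,\nu')$ and $\|\nu-\nu'\|_{-1}$ agree up to a factor depending only on $A'$.
\end{theo}

The method of images gives $|\nabla P_tu|^2\le P_t|\nabla u|^2$ and, for the kernel of $P_t$,
\begin{equation}\label{heat}
p_t(x,y)\asymp t^{-d/2}e^{-|x-y|^2/4t},\qquad 0<t\le2 .
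\end{equation}
Note that $\|\sigma\|_G=\|P_{\eps^2/2}\sigma\|_{-1}\le\|\sigma\|_{-1}$ and $W_2(\nu,P_t\nu)\le C\sqrt t$. Bi-Lipschitz maps change density bounds and $L^2$ norms only by constant factors, and $P_t$ preserves density bounds. We apply Theorem~\ref{t:LP} first to pairs of warped laws, and then to the smoothed warped laws and their mean. This gives
\begin{equation}\label{comp}
\|\delta_\psi\|_G\le CV_2(\psi),\qquad V_2(\psi)\le C(\|\delta_\psi\|_G+\eps).
\end{equation}

The kernel of $K$ is nonnegative and its integral in each variable is at most $h^2$. In particular $\|K\sigma\|_2\le h\|\sigma\|_K$. Moreover $\|K(x,\cdot)\|_2^2=\iint p_{t+t'}(x,x)\,dt\,dt'$ is at most $Ch$ for $d=3$, and at most $C\ell_\eps\eps^{4-d}$ for $d\ge4$. With $N=mJ$, conditions \eqref{C} and (A3) therefore yield
\begin{equation}\label{par}
\begin{gathered}
h^2\le b,\qquad \frac{Hh^2}{m}=\frac{h^{2-d}}m\le\eps^2,\qquad \frac{\eps^{2-d}}N\le b,\\
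\sup_x\frac{\|K(x,\cdot)\|_2^2}{N}\le C\eps^2b,\qquad \frac\eps h\le C\eps^{1-d_0/d}.
\end{gathered}
\end{equation}

\begin{lem}\label{l:max}
Let $Z_1,\dots,Z_k$ be independent and let $\Phi_1,\dots,\Phi_M$ be maps into a separable Hilbert space with $\|\Phi_l\|\le D$. Then
$$\E\max_l\Big\|\frac1k\sum_i\big(\Phi_l(Z_i)-\E\Phi_l(Z_i)\big)\Big\|^2\le\frac Ck\big(D^2+\log(eM)\,\E\Sigma\big),$$
where $\Sigma=\max_l\sup_{\|u\|\le1}\frac1k\sum_i\langle u,\Phi_l(Z_i)\rangle^2$.
\end{lem}

\textsc{Proof.} Symmetrize with independent signs $\sigma_i$. Given the $Z_i$, the norm $\|\sum_i\sigma_i\Phi_l(Z_i)\|$ has median at most $D\sqrt{2k}$. By \cite[Theorem 4.7]{LT}, it exceeds its median by $t$ with probability at most $4e^{-t^2/(8k\Sigma)}$. Take a union bound over $l$ and integrate. \hfill$\Box$

\begin{lem}\label{l:noise}
Assume \eqref{C} and $\eps\le\eps_0$. Let $\mathcal T=\{\psi\circ\varphi^{-1}:\varphi,\psi\in\Net\}$, and let $\hat\nu$ be the empirical measure of $N$ independent points with densities at most $AL^d$. Then
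\begin{enumerate}
\item[i)] $\E\max_{\tau\in\mathcal T}\|K\tau_\#\hat\nu\|_\infty\le Cb$;
\item[ii)] $\E\max_{\tau\in\mathcal T}\|K\tau_\#(\hat\nu-\E\hat\nu)\|_2^2\le C\eps^2b$;
\item[iii)] $\E\max_{\psi\in\Net}\|\psi_\#(\mu_j^{(1)}-\mu_j)\|_{K_0}^2\le C\eps^2$ for every $j$.
\end{enumerate}
\end{lem}

\textsc{Proof.} i) Take an $\eps$-dense grid with at most $C\eps^{-d}$ points, and let $x'$ be a grid point nearest to $x$. Each $\tau$ is $L^2$-bi-Lipschitz, so \eqref{heat} gives $K(\tau x,\tau z)\le C\Gamma(x',z)$, where
$$\Gamma(x',z)=\int_{\eps^2}^{h^2}t^{-d/2}e^{-|x'-z|^2/(8L^4t)}dt .$$
As a function of $z$, $\Gamma$ satisfies $\|\Gamma\|_1\le Ch^2$ and $\|\Gamma\|_\infty\le C\eps^{2-d}$. Minkowski's inequality gives $\|\Gamma\|_2^2\le Ch\eps^{3-d}$.

Thus $Y=\int\Gamma(x',\cdot)\,d\hat\nu$ has mean at most $Cb$. Its summands are bounded by $u=C\eps^{2-d}/N$, and their second moments add up to at most $v=Ch\eps u$. Bennett's inequality gives $\p(Y-\E Y>y)\le(ev/(uy))^{y/u}$. By \eqref{par}, for $t\ge1$,
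$$\p(Y-\E Y>tb)\le(C\eps/h)^{ct}\le\eps^{c't}.$$
A union bound over the grid and integration in $t$ prove i).

ii) Apply Lemma~\ref{l:max} to $\Phi_\tau(z)=K(\cdot,\tau z)\in L^2$. By Cauchy--Schwarz, $(Ku)^2\le h^2K(u^2)$, so $\Sigma\le h^2\max_\tau\|K\tau_\#\hat\nu\|_\infty$. By i) and \eqref{par}, the resulting bound is $C(\eps^2b+Hh^2b/N)\le C\eps^2b$.

iii) Write $\xi=\mu_j^{(1)}-\mu_j$. The norm in question is the supremum of $\int f\,d\xi$ over $f=(P_{h^2/2}u)\circ\psi$ with $\|\nabla u\|_2\le1$. Such an $f$ has $\|\nabla f\|_2\le C$. Let $\Pi_i$ denote averaging over dyadic cubes of side $2^{-i}$, and choose $k$ with $2^{-k}\le h<2^{1-k}$. The Poincar\'e inequality on cubes gives
$$\Big|\int\Pi_kf\,d\xi\Big|\le\sum_{i=1}^k\|\Pi_if-\Pi_{i-1}f\|_2\,\|\Pi_i\xi\|_2\le C\sum_{i=1}^k2^{-i}\|\Pi_i\xi\|_2 .$$
The right side depends on neither $u$ nor $\psi$. Since $\E\|\Pi_i\xi\|_2^2\le2^{id}/m$ and $d\ge3$, its second moment is at most $Ch^{2-d}/m\le C\eps^2$.

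Now put $f^\perp=f-\Pi_kf$. On a dyadic cube $Q$ of side $2^{-k}$, \eqref{heat} gives
$$\sup_Q(f^\perp)^2\le Ch^2\sup_{\psi(Q)}P_{h^2/2}|\nabla u|^2\le Ch^2\inf_{\psi(Q)}P_{h^2}|\nabla u|^2 .$$
The sets $\psi(Q)$ are disjoint and have volume at least $ch^d$. Hence $\sum_Q\sup_Q(f^\perp)^2\le Ch^{2-d}$.

Apply Lemma~\ref{l:max} to the linear functionals $\Phi_\psi(x):u\mapsto f^\perp(x)$. We have $D^2\le Ch^{2-d}$ and $\Sigma\le Ch^{2-d}\max_Q\mu_j^{(1)}(Q)$. Since $mh^d\ge(h/\eps)^2\ge\log(e/\eps)$, Bernstein's inequality gives $\E\max_Q\mu_j^{(1)}(Q)\le Ch^d$. So $f^\perp$ contributes at most $C(h^{2-d}+Hh^2)/m\le C\eps^2$. \hfill$\Box$

\medskip
\textsc{Proof of Theorem \ref{t:up}.} Fix $\varphi,\psi\in\Net^J$ and drop them from the notation. Put $\tau_j=\psi_j\circ\varphi_j^{-1}$, $w=2\delta-a$ and $w^{(2)}=2\delta^{(2)}-a^{(2)}$. Because $\sum_jw_j=0$ and $\sum_jg_j=0$,
\begin{align*}
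D_1:=\langle a^{(1)}-a,w\rangle_K&=\frac1J\sum_l\int F\circ\varphi_l\;d(\mu_l^{(1)}-\mu_l),\\
D_2:=\langle a^{(1)},w^{(2)}-w\rangle_K&=\frac1J\sum_l\int(2g_l\circ\psi_l-\tilde F\circ\varphi_l)\;d(\mu_l^{(2)}-\mu_l),
\end{align*}
where $F=\frac1J\sum_j(Kw_j)\circ\tau_j$ and $\tilde F=\frac1J\sum_jg_j\circ\tau_j$.

The term $D_1$ is an average of $N$ independent centered variables, bounded by $Ch^2$ and with variances at most $Ch^2\|w\|_K^2$. Given the first block, $D_2$ is an average of the same kind, with bound $C\|g\|_\infty$ and mean variance at most $C\|g\|_2^2$. Apply Bernstein's inequality at the level $x=2JH+\log(8/\alpha)$, for which $x/N\le C\eps^2/b$. There are at most $e^{2JH}$ pairs $(\varphi,\psi)$, and $h^2\le b$. Hence, with probability at least $1-\alpha/2$, all pairs satisfy
\begin{equation}\label{dev}
\begin{aligned}
|D_1|&\le C\eps(\|w\|_K+\eps),\\
|D_2|&\le C\eps\|g\|_2/\sqrt b+C\eps^2\|g\|_\infty/b\le\pen+C\eps^2 .
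\end{aligned}
\end{equation}
The expression in braces in the definition of $\widehat U$ equals
$$\Psi(\varphi,\psi)=\|\delta\|_K^2-\|\delta-a\|_K^2+D_1+D_2-\pen .$$
Since $\|w\|_K\le\|\delta\|_K+\|\delta-a\|_K$, \eqref{dev} gives $\Psi(\varphi,\psi)\le2\|\delta_\psi\|_K^2+C\eps^2$ for all pairs.

For a lower bound, choose $\varphi^\circ\in\Net^J$ with each $\varphi^\circ_j$ within $\eps$ of $\varphi_j^\star$, and take $\varphi=\varphi^\circ$. The laws $\varphi^\circ_{j\#}\mu_j$ and their mean $\mu^{\varphi^\circ}$ are within $\eps$ of $\mu$ in $W_2$. Pushing forward by $\tau_j$ and using Theorem~\ref{t:LP}, we get $\|\delta-a\|_K\le C\eps$ for every $\psi$. Here and below we use that centering is an orthogonal projection.

Apply Lemma~\ref{l:noise} with $\hat\nu=\frac1J\sum_l\varphi^\circ_{l\#}\mu_l^{(1)}$, averaging iii) over $j$. By Markov's inequality, with probability at least $1-\alpha/2$ we have, for all $\psi$,
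$$\|g\|_\infty\le Cb,\qquad\|g\|_2^2\le2h^2\|a\|_K^2+C\eps^2b,\qquad\|\delta^{(1)}-\delta\|_{K_0}\le C\eps .$$
Then $\pen\le\frac14\|a\|_K^2+C\eps^2$, and by \eqref{dev}
$$\Psi(\varphi^\circ,\psi)\ge\|\delta\|_K^2-\tfrac12\|a\|_K^2-C\eps(\|\delta\|_K+\eps)\ge\tfrac14\|\delta\|_K^2-C\eps^2 .$$
Altogether, with probability at least $1-\alpha$,
$$\tfrac14\|\delta_\psi\|_G^2-C\eps^2\le\widehat U(\psi)\le2\|\delta_\psi\|_G^2+C\eps^2\qquad\text{for all }\psi\in\Net^J .$$
As $V_2(\varphi^\circ)\le\eps$, the first part of \eqref{comp} gives $\widehat U(\hat\varphi)\le\widehat U(\varphi^\circ)\le C\eps^2$. Hence $\|\delta_{\hat\varphi}\|_G\le C\eps$, and the second part of \eqref{comp} concludes. \hfill$\Box$

\medskip
\textsc{Proof of Theorem \ref{t:test}.} Condition on $\hat\varphi$. Put $\delta=\delta_{\hat\varphi}$ and $\xi_j^{(i)}=\hat\varphi_{j\#}(\mu_j^{(i)}-\mu_j)$. Then
$$T-\|\delta\|_G^2=\langle\xi^{(3)}+\xi^{(4)},\delta\rangle_G+\frac1J\sum_{j,l}\Big(\mathbf 1_{j=l}-\frac1J\Big)\langle\xi_j^{(3)},\xi_l^{(4)}\rangle_G .$$
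Both terms are centered. The first has variance at most $C\|G\delta\|_2^2/N\le C\eps^2\|\delta\|_G^2$.

The summands of the second are uncorrelated, so its variance is at most $C\|G\|_{HS}^2/(m^2J)$. The $k$-th nonzero eigenvalue of $-\Delta$ is of order $k^{2/d}$. The squared Hilbert--Schmidt norm $\|G\|_{HS}^2$ is therefore at most $C$ for $d=3$, and at most $C\ell_\eps\eps^{4-d}$ for $d\ge4$. By \eqref{C} this variance is at most $C\eps^4$.

By Chebyshev's inequality, with probability at least $1-\alpha/2$,
$$\tfrac12\|\delta\|_G^2-C\eps^2\le T\le2\|\delta\|_G^2+C\eps^2 .$$
Under \eqref{H}, Theorem~\ref{t:up} and \eqref{comp} give $\|\delta\|_G\le C\eps$ with probability at least $1-\alpha/2$, and this fixes $C_1$. Under the alternative, \eqref{comp} gives $\|\delta\|_G\ge(cC_2-1)\eps$ whatever the value of $\hat\varphi$. It suffices to take $C_2$ large. \hfill$\Box$

\medskip
The lower bounds share some notation. Let $\Omega$ be smooth and compactly supported in $(0,1)^d$, and let $\omega=\partial_1\Omega$. We require $0<\|\omega\|_\infty\le1/2$ and, when dealing with $\G_s$, that $\omega$ be orthogonal to the polynomials of degree at most $s$. A small multiple of a high derivative of a bump function will do. For a cube $Q$ of a regular grid, $\omega_Q$ and $\Omega_Q$ are these functions with the variable rescaled to $Q$.

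Let $\mathcal F$ be the set of maps $\phi\circ\psi^{-1}\circ\psi'\circ\phi'^{-1}$ with all four factors in $\G$. These maps are $L^4$-bi-Lipschitz. By (A3), every subset of $\mathcal F$ has a $t$-dense subset of log-cardinality at most $Ct^{-d_0}$. Replacing $\gamma\in\mathcal F$ by a map within distance $t$ moves $\gamma_\#\nu$ by at most $t$ in $W_1$. If $\mu_j=(\phi_j^{-1})_\#\nu_j$ with $\phi_j\in\G$, then for $\psi\in\G^J$
\begin{equation}\label{red}
W_1(\psi_{j\#}\mu_j,\psi_{l\#}\mu_l)\ge L^{-2}W_1(\gamma_\#\nu_j,\nu_l),\qquad\gamma=\phi_l\circ\psi_l^{-1}\circ\psi_j\circ\phi_j^{-1}.
\end{equation}

\textsc{Proof of Theorem \ref{t:low}.} Put $C_0=(L^4+1)\sqrt d$ and $1/r=\lceil2C_0/\eps\rceil$. On the grid of side $r$, let $f=\sum_Q\sigma_Q\omega_Q$ with independent uniform signs $\sigma_Q$, and let $\mu=1+f$. Independently, draw the $\varphi_j^\star$ i.i.d.\ and uniformly from a family of $M=e^{\underline H(\eps)}$ maps as in the definition of $\underline H$. The laws $\mu_j=1+f\circ\varphi_j^\star$ satisfy (A1) and \eqref{H}.

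Call $\gamma\in\mathcal F$ \emph{far} if $\lambda\{|\gamma(x)-x|>C_0r\}\ge\kappa/2$. We claim that, with probability at least $3/4$,
\begin{equation}\label{rigid}
W_1(\gamma_\#\mu,\mu)\ge cr\qquad\text{for all far }\gamma .
\end{equation}
Fix a far $\gamma$. A cube containing a point that is moved by more than $C_0r$ satisfies $\gamma(Q)\cap Q=\emptyset$. Let $f_\gamma$ be the sum of $\sigma_Q\omega_Q$ over such cubes. Then $\int f_\gamma\,d\mu\ge\kappa\|\omega\|_2^2/2$. On the other hand, $\int f_\gamma\circ\gamma\,d\mu$ has mean zero, and it changes by at most $Cr^d$ when one sign is flipped. Since $f_\gamma$ is $C/r$-Lipschitz, Kantorovich duality and the bounded differences inequality give
$$\p\big(W_1(\gamma_\#\mu,\mu)<2cr\big)\le e^{-c'r^{-d}}.$$
A union bound over a $cr$-dense subset of the far maps proves \eqref{rigid}, because $d_0<d$.

Let $\psi\in\G^J$, and let $l$ index the warped law closest to a minimizer in the definition of $V_1(\psi)$. Then $\sum_{j\ne l}W_1(\psi_{j\#}\mu_j,\psi_{l\#}\mu_l)\le2JV_1(\psi)$, so at least half of these $J-1$ distances are at most $8V_1(\psi)$. Suppose that \eqref{rigid} holds and $V_1(\psi)<c\eps$, with $c$ small. By \eqref{red}, $\varphi^\star$ then belongs to the following set $E(\psi)$: the tuples such that, for some $l$ and at least half of the $j\ne l$,
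$$\lambda\big\{|\varphi_l^\star\circ\psi_l^{-1}\circ\psi_j-\varphi_j^\star|>C_0r\big\}<\kappa/2 .$$
Here we used that $\varphi_j^\star$ preserves $\lambda$. Since $2C_0r\le\eps$, given $\psi$ and $\varphi^\star_l$ at most one value of $\varphi_j^\star$ satisfies this inequality. So for fixed $\psi$ and $M\ge4^8$, the prior probability of $E(\psi)$ is at most $J2^{J-1}M^{-(J-1)/2}\le M^{-J/8}$.

Let $\p_\varphi$ be the law of the data given $\varphi^\star=\varphi$, and let $f'$ be an independent copy of $f$. Bounding the Kullback divergence by $\log(1+\chi^2)$ and using volume preservation,
$$\mathrm{KL}(\p_\varphi\,|\,\lambda^{\otimes nJ})\le\log\E(1+\langle f,f'\rangle)^{nJ}\le\log\E e^{nJ\langle f,f'\rangle}\le(nJ)^2r^d .$$
The mutual information between $\varphi^\star$ and the data is thus at most $cJ\log M$. Fano's inequality gives
$$\p\big(\varphi^\star\in E(\hat\psi)\big)\le\frac{cJ\log M+\log2}{(J/8)\log M}\le\frac14 .$$
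Hence $V_1(\hat\psi)\ge c\eps$ with probability at least $1/2$ under the prior, and therefore for some value of $(f,\varphi^\star)$. \hfill$\Box$

\medskip
\textsc{Proof of Corollary \ref{c:ent}.} Let $\bar\eps$ be the infimum in the statement. By (A3), $\bar\eps\le Cn^{-1/d}$. As $H$ is nonincreasing, Theorem~\ref{t:low} applies at $\eps=c\bar\eps$, and the second part of \eqref{C} holds at $\eps=C\bar\eps$. This second part implies the first when $J\le(\eps^{-d}/H(\eps))^{1-4/d}$. That is the case for large $n$, since $\eps^{-d}/H(\eps)\ge cn^{1-d_0/d}$. \hfill$\Box$

\medskip
From now on $h$ is a free parameter with $1/h$ an integer, $Q$ runs over the grid of side $h$, and $J'=\lfloor J/2\rfloor$. The constant $c_0>0$ is small.

\medskip
\textsc{Proof of Theorem \ref{t:holder}.} The upper bound is Theorem~\ref{t:up} with $H(\eps)\le C\eps^{-d/s}$. We prove the lower bound for each term of \eqref{rate}.

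\emph{The second term.} Let $x_Q$ be the center of $Q$. Let $\chi$ be smooth and radial, equal to $1$ on $\{|y|\le1/3\}$ and to $0$ on $\{|y|\ge2/5\}$. For angles $\beta=(\beta_Q)$, define
$$\phi_\beta(x)=x_Q+\mathrm{Rot}\big(\beta_Q\,\chi((x-x_Q)/h)\big)(x-x_Q),\qquad x\in Q,$$
where $\mathrm{Rot}(t)$ rotates the first two coordinates by the angle $t$. Each sphere around $x_Q$ is rotated rigidly, so $\phi_\beta$ preserves $\lambda$ and has inverse $\phi_{-\beta}$. The $k$-th derivatives of $\phi_\beta-\mathrm{id}$ are $O(h^{1-k}\max|\beta_Q|)$. Hence $\phi_\beta\in\G_s$ when $\max|\beta_Q|\le c_0h^{s-1}$.

Take $\beta_Q\in\{0,c_0h^{s-1}\}$. Changing $\beta_Q$ changes the map by more than $ch^s$ on a fixed proportion of $Q$. By the Varshamov--Gilbert bound, $\underline H(\eps)\ge c\eps^{-d/s}$ for a suitable $\kappa$. Theorem~\ref{t:low} now gives the second term.

\emph{The first term.} For $\theta=(\theta_Q)$ put $\nu_\theta=1+c_0h^{s-1}\sum_Q\theta_Q\omega_Q$. If $\max|\theta_Q|\le1$, the map $x\mapsto x+c_0h^s\sum_Q\theta_Q\Omega_Q(x)e_1$ belongs to $\G_s$. Its Jacobian is $\nu_\theta$, so it sends $\nu_\theta$ to $\lambda$. Consequently the laws
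\begin{equation}\label{fam}
\mu_j=\nu_{\theta_j}\quad(j\le J'),\qquad\mu_j=\lambda\quad(j>J')
\end{equation}
satisfy \eqref{H} when all $|\theta_{j,Q}|\le1$. For $\psi\in\G_s^J$ and $j\le J'$, define
$$\tilde\mu_j=(\psi_j^{-1}\circ\psi_{j+J'})_\#\lambda,\qquad\tilde\theta_{j,Q}(\psi)=\frac{\int\omega_Q\,d\tilde\mu_j}{c_0h^{s-1+d}\|\omega\|_2^2}.$$
The triangle inequality gives $\sum_{j\le J'}W_1(\mu_j,\tilde\mu_j)\le LJV_1(\psi)$. Testing against the $C$-Lipschitz functions $h\sum_Q\pm\omega_Q$, we obtain
\begin{equation}\label{ass}
V_1(\psi)\ge\frac{ch^{s+d}}{J}\sum_{j\le J'}\sum_Q|\theta_{j,Q}-\tilde\theta_{j,Q}(\psi)| .
\end{equation}
This holds whenever the $\nu_{\theta_j}$ are nonnegative.

Let the $\theta_{j,Q}$ be independent uniform signs. Flipping one of them changes the law of the data by at most $Cnh^{2s-2+d}$ in Kullback divergence. Take $h$ to be a small multiple of $n^{-1/(2s+d-2)}$. By Pinsker's inequality, any estimator $\hat\psi$ has $|\theta_{j,Q}-\tilde\theta_{j,Q}(\hat\psi)|\ge1$ with probability at least $0.45$, for each $(j,Q)$. The proportion of such pairs is then at least $0.1$ with probability at least $0.35$. On that event \eqref{ass} gives $V_1(\hat\psi)\ge ch^s$. \hfill$\Box$

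\medskip
The last proof uses the following form of moment matching.

\begin{lem}\label{l:mom}
Let $\pi_0,\pi_1$ be two laws for a random function $f$, with $|f|\le1/2$, on a finite measure space. Suppose that $\E_{\pi_0}f^{\otimes k}=\E_{\pi_1}f^{\otimes k}$ for $k\le q$. Let $\p_i$ be the law of a Poisson process with random intensity $2n(1+f)$, $f\sim\pi_i$. Then, for $t\ge1$,
$$\mathrm{TV}(\p_0,\p_1)^2\le t^{-q}\max_i\E_{\pi_i\otimes\pi_i}e^{t|S|},\qquad S=2n\langle f,f'\rangle .$$
\end{lem}

\textsc{Proof.} Relative to the constant intensity $2n$, the likelihood ratios of $f$ and $f'$ have inner product $e^{2n\langle f,f'\rangle}$. Therefore
$$4\,\mathrm{TV}^2\le\sum_{k>q}\frac{(2n)^k}{k!}\big\|\E_{\pi_0}f^{\otimes k}-\E_{\pi_1}f^{\otimes k}\big\|_2^2\le2\sum_{i=0,1}\sum_{k>q}\frac{\E_{\pi_i\otimes\pi_i}S^k}{k!}.$$
Finally, $\sum_{k>q}|S|^k/k!\le t^{-q}e^{t|S|}$. \hfill$\Box$

\medskip
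\textsc{Proof of Theorem \ref{t:testlow}.} The upper bound follows from Theorem~\ref{t:test}. For the lower bound, it suffices to obtain each term of \eqref{rate} up to a factor $cn^{-\eta}(\log n)^{-2}$, for arbitrary $\eta\in(0,1)$.

We may give the samples independent Poisson sizes of mean $2n$, since all the sizes then exceed $n$ with probability at least $1-Je^{-cn}$. For each term we construct two priors. With probability tending to one, the first satisfies \eqref{H} and the second satisfies the alternative. We then show that the total variation distance between the two laws of the data tends to zero, which excludes a test with both errors at most $1/4$. Fix an integer $q>2(\Lambda+2)/\eta$; constants may depend on $q$.

\emph{The first term.} Use the laws \eqref{fam} with $h\asymp n^{-(1+\eta)/(2s+d-2)}$. Inverses and compositions of elements of $\G_s$ are bounded in $C^s$, so the densities $\tilde\mu_j$ are bounded in $C^{s-1}$. Taylor's formula and the vanishing moments of $\omega$ then give $|\tilde\theta_{j,Q}(\psi)|\le C_3$ for all $\psi\in\G_s^J$. Put $\Theta=C_3+2$.

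Let $\pi_0$ be uniform on $q+1$ points $t_i\in[-1,1]$, with Lagrange polynomials $\mathcal L_i$. Form $\pi_1$ by placing a mass $p$ at $\Theta$ and removing $p\mathcal L_i(\Theta)$ from each $t_i$. For small $p>0$ this is a probability with the same first $q$ moments as $\pi_0$.

Draw the $\theta_{j,Q}$ independently from $\pi_0$, or independently from $\pi_1$. In both cases (A1) holds for large $n$. In the first case \eqref{H} holds. In the second, \eqref{ass} and the law of large numbers give $\inf V_1\ge ch^s$ with probability tending to one.

Apply Lemma~\ref{l:mom} to each pair $(j,Q)$, with $|S|\le Cnh^{2s-2+d}\le Cn^{-\eta}$ and $t=n^\eta$. The data in different pairs are independent, so the overall total variation is at most $CJh^{-d}n^{-\eta q/2}\to0$.

\emph{The second term: the priors.} We may assume $J\le n^{s-1}$, as otherwise the first term dominates. Put
$$h\asymp(n^2J)^{-\frac1{d(s+1)}},\qquad k_0=\lceil n^\eta h^{1-s}\rceil,\qquad r=h/k_0\asymp n^{-\eta}h^s,\qquad\varsigma=1/\log n .$$
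Then $nh^d\ge c$, and so
\begin{equation}\label{small}
nJr^d\le Cn^2Jr^dh^d\le Cn^{-\eta d}.
\end{equation}
In each $Q$ write $x-x_Q=(\varrho\cos\vartheta,\varrho\sin\vartheta,z)$. In the section $\{h/8\le\varrho\le h/4,\ |z|\le h/8\}$, place disjoint cubes of side $r$, in number of order $(h/r)^{d-1}$. On each of them put a rescaled copy $u_l(\varrho,z)\in[0,1]$ of a fixed smooth bump. Thus $u_l$ is supported in a thin circular tube, on which $\phi_\beta$ acts by $\vartheta\mapsto\vartheta+\beta_Q$.

Let $I$ be the set of integers in $[k_0,k_0+k_0/(4q)]$. Summing over all tubes of all cubes, define
$$f=\varsigma\sum_lu_lY_l(\vartheta),\qquad Y_l(\vartheta)=|I|^{-1/2}\,\mathrm{Re}\sum_{k\in I}\zeta_{lk}e^{\mathrm ik\vartheta},$$
where the $\zeta_{lk}$ are independent standard Gaussian vectors of $\R^2=\mathbb C$. The number of tubes and the degrees are polynomial in $n$, so $\max_l\|Y_l\|_\infty=O_{\p}(\sqrt{\log n})$. The event $\mathcal E=\{\varsigma\max_l\|Y_l\|_\infty\le1/2\}$ thus has probability tending to one. On $\mathcal E$ we have $|f|\le1/2$, and $f$ is $C/r$-Lipschitz by Bernstein's inequality for trigonometric polynomials. We draw $f$ conditionally on $\mathcal E$, which keeps the tubes independent.

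Let $U$ be a random variable with all moments finite whose characteristic function vanishes outside $(-1/2,1/2)$. One may take its density proportional to the squared modulus of the Fourier transform of a narrow smooth bump. Let the $\beta_{j,Q}$ be independent copies of $U/k_0$, independent of $f$. With probability tending to one, all $|\beta_{j,Q}|\le c_0h^{s-1}$, and then all $\phi_{\beta_j}\in\G_s$. Set
$$\mu_j=1+\sigma_j\,f\circ\phi_{\beta_j}.$$
Under the first prior all $\sigma_j=1$, so \eqref{H} holds with probability tending to one. Under the second, $\sigma_j=-1$ for $j\le J'$ and $\sigma_j=1$ otherwise.

\emph{The second term: separation.} We first note that
\begin{equation}\label{corr}
|I|^{-1}\sum_{k\in I}\cos k\vartheta\ge-(1-c)\qquad\text{for }|\vartheta|\le\pi .
\end{equation}
Indeed, for $|\vartheta|\le1/k_0$ all the cosines are positive. Otherwise $|I||\vartheta|\ge1/(4q)$, and the modulus of the left side is at most $|\sin(|I|\vartheta/2)|/(|I|\,|\sin(\vartheta/2)|)\le1-c$. So, before conditioning on $\mathcal E$, no two values of $f$ have correlation below $-(1-c)$.

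Fix $\gamma\in\mathcal F$. Let $D$ be the density of $\gamma_\#\lambda$, and put $\bar D=P_{r^2}D$ and $\tilde f=f\circ\gamma^{-1}$. The functions $D$ are uniformly bounded and uniformly H\"older. Hence $\bar D$ is $C/r$-Lipschitz and $\|\bar D-D\|_\infty\to0$, uniformly in $\gamma$. Consider
\begin{align*}
\Xi_\gamma&=\int(f+\bar D\tilde f)\,d\big(\gamma_\#(1+f)-(1-f)\big)\\
&=\int(f+\bar D\tilde f)(f+D\tilde f)\,d\lambda+\int(f+\bar D\tilde f)(D-1)\,d\lambda .
\end{align*}
Before conditioning, \eqref{corr} gives $\E(f+D\tilde f)^2\ge c\,\E f^2$ pointwise. Therefore $\E\Xi_\gamma\ge c\varsigma^2$ for large $n$.

The field $f$ is a combination of at most $Cr^{-d}$ orthogonal functions of squared norm at most $C\varsigma^2r^d$, with standard Gaussian coefficients. In these coefficients, the quadratic part of $\Xi_\gamma$ has operator norm at most $C\varsigma^2r^d$ and squared Hilbert--Schmidt norm at most $C\varsigma^4r^d$. The linear part has variance at most $C\varsigma^2r^d$. The Hanson--Wright inequality and the Gaussian tail bound give
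$$\p\big(\Xi_\gamma\le\E\Xi_\gamma/2\big)\le Ce^{-c\varsigma^2r^{-d}}.$$
On $\mathcal E$ the function $f+\bar D\tilde f$ is $C/r$-Lipschitz. Take a union bound over a $c\varsigma^2r$-dense subset of $\mathcal F$, whose log-cardinality is at most $C(\varsigma^2r)^{-d/s}=o(\varsigma^2r^{-d})$. With probability tending to one, also conditionally on $\mathcal E$,
$$\inf_{\gamma\in\mathcal F}W_1\big(\gamma_\#(1+f),1-f\big)\ge c\varsigma^2r .$$
Applying \eqref{red} to the $J'$ disjoint pairs $(j+J',j)$ gives $\inf V_1\ge c\varsigma^2r$ under the second prior. This is the required separation.

\emph{The second term: indistinguishability.} Fix $Q$, and apply Lemma~\ref{l:mom} on $Q\times\{1,\dots,J\}$ to the function $(x,j)\mapsto\sigma_jf(\phi_{\beta_j}(x))$. Given $f$, its moments factor over $j$. A signed sum of an odd number, at most $q$, of elements of $I$ has modulus at least $3k_0/4$, and the characteristic function of $\beta_{j,Q}$ vanishes there. So every factor of odd degree at most $q$ is zero. Factors of even degree do not depend on $\sigma_j$. The two priors therefore have the same moments up to order $q$.

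Under either prior, with primes denoting an independent copy,
$$S=2n\sum_{l,k}v_l\,\mathrm{Re}\big(\zeta_{lk}\overline{\zeta'_{lk}}\,M_k\big),\qquad M_k=\sum_{j=1}^Je^{\mathrm ik(\beta_{j,Q}-\beta'_{j,Q})}.$$
Here $v_l=\varsigma^2\|u_l\|_2^2/(2|I|)\le Cr^d$, and the sum has at most $C(h/r)^d$ terms. Removing the conditioning on $\mathcal E$ costs at most a factor $4$ in the bound for $\E e^{t|S|}$.

Take $t=n^\eta$. By \eqref{small}, $tnv_l|M_k|\le CtnJr^d\to0$. Integrating the Gaussian variables and then using Jensen's inequality,
$$\E e^{\pm tS}=\E\prod_{l,k}\big(1-4t^2n^2v_l^2|M_k|^2\big)^{-1}\le\max_{k\in I}\E\exp\big(Ct^2n^2r^dh^d|M_k|^2\big).$$
Each $M_k$ is a sum of $J$ independent centered variables of modulus one, so $\E e^{|M_k|^2/(8J)}\le C$ by Hoeffding's inequality. By \eqref{small}, $t^2n^2Jr^dh^d\le Cn^{(2-d)\eta}\to0$. Hence $\E e^{t|S|}\le C$.

The data in different cubes are independent under both priors. Lemma~\ref{l:mom} thus bounds the overall total variation by $Ch^{-d}n^{-\eta q/2}\le Cn^{1-\eta q/2}\to0$. \hfill$\Box$

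\end{document}
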